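\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ab}{\bar\alpha_s}

\title{Exact superstatistics of the gluon distribution\\
and a second law for small-$x$ evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nonextensive description of the gluon transverse momentum distribution
has so far rested on entropy maximization and fits. This study derives its
dynamics from the leading order Balitsky--Kovchegov (BK) equation. We prove
that a positive mixture of Gaussians, such as a Tsallis distribution, remains
one at all rapidities, and we obtain the exact kinetic equation for the
fluctuating temperature. It follows that the Tsallis entropies of all indices
$q>0$ increase strictly with rapidity, and that the mean of $\ln k_T^2$ grows
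at $\ab/2$ times its variance. The distribution with $q=3/2$ is the
equilibrium of the collision term of the kinetic equation. The full evolution
passes through it with $dq/dY=\ab/4$, and no Tsallis distribution can be the
high energy limit.
\end{abstract}

\noindent\textbf{Keywords:} parton saturation; Balitsky--Kovchegov equation;
transverse momentum distribution; nonextensive statistical mechanics;
superstatistics; entropy production

\section{Introduction}

A parton crossing a fast hadron exchanges many gluons with it and emerges with
a random transverse momentum $k_T$. The probability $P$ of that momentum
determines the unintegrated gluon distribution, $\phi\propto k_T^2P$, which
enters $k_T$-factorized cross sections. It is therefore natural to study $P$,
and its dependence on the rapidity $Y=\ln(1/x)$, with the tools of statistical
mechanics.

The Moriggi--Peccini--Machado (MPM) model \cite{MPM} takes
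$P\propto(1+k_T^2/Q_s^2)^{-2-\delta n}$, where $Q_s$ is the saturation scale.
In Ref.~\cite{MRM} this form was obtained by maximizing the Tsallis entropy
\cite{Tsallis} with index $q=(3+\delta n)/(2+\delta n)$. It was also written
there as a Gaussian with a gamma distributed inverse temperature, following
the idea of superstatistics \cite{WW,BC}. Moriggi and Machado \cite{MM} then
fitted the same form to a collinear gluon density. They found that the
temperature rises with $Y$ while $q$ approaches $3/2$. For $Y\geq10$ their
fits give $\delta n<0$, which they suggested could be an extrapolation error.
These works leave open whether QCD evolution respects the thermal picture, and
what singles out $q=3/2$.

The relevant dynamics is the Balitsky--Kovchegov (BK) equation \cite{B,K},
whose momentum space form is reviewed in Ref.~\cite{Kutak}. Its behavior at
asymptotic rapidity is described by traveling waves \cite{MT,MP}. At finite
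rapidity even the sign of $P$ is a practical concern. Positivity fails for
several dipole models \cite{GP}, and in recent fits it is checked numerically
\cite{DIST} or imposed by a penalty \cite{Dai}. An exact probabilistic
description, as a L\'evy process, has been given for the linear equation
\cite{Pry}. Entropy growth has been obtained from the assumption of geometric
scaling \cite{Pes,MRM,MMpom} and from numerical BK solutions \cite{Wang}. A
different quantity, the entropy of the color charge density matrix, was studied
in the dilute and dense limits in Ref.~\cite{ADKLS}. We know of no earlier
proof that the entropy of $P$ is monotonic under the full nonlinear equation.

This work shows that superstatistics is an exact property of BK evolution. The
equation is equivalent to a kinetic equation for the inverse temperature, made
of a collision term and a selection term. The collision rule turns out to be
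that of the integrable heat conduction model of Refs.~\cite{FGK,FFG}. We work at leading order, with
fixed coupling, large $N_c$ and a homogeneous target. No scaling hypothesis or
approximation of the kernel is used.

In Section~\ref{sec:kin} we derive the kinetic equation and prove that its
solution exists and stays positive. In Section~\ref{sec:ent} we obtain the
second law and an exact relation between drift and fluctuations. In
Section~\ref{sec:q} we determine the role of $q=3/2$. Nuclear targets are
treated in Section~\ref{sec:nuc}.

\section{Gluon distribution and temperature fluctuations}
\label{sec:kin}

Let $\ab=\alpha_sN_c/\pi$ and $t=\ab(Y-Y_0)$. The dipole $S$-matrix
$D(t,r)=\int d^2k_T\,e^{ik_T\cdot r}P(t,k_T)$ obeys
\begin{equation}\label{BK}
\partial_tD(r)=\frac1{2\pi}\int d^2z\,\frac{r^2}{z^2w^2}
\big[D(z)D(w)-D(r)\big],\qquad w=r-z .
\end{equation}
By a solution we mean a function continuous in $(t,r)$ and differentiable in
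$t$, for which the integral converges absolutely. We also require $|D|\leq1$
and, on bounded intervals of $t$, that $|1-D|$ be bounded by a constant times
a positive power of $|r|$.

We call a distribution \emph{superstatistical} if
\begin{equation}\label{mix}
P(k_T)=\frac1\pi\av{\beta e^{-\beta k_T^2}},\qquad
D(r)=\av{D_\beta(r)},\qquad D_\beta(r)=e^{-r^2/4\beta}.
\end{equation}
The brackets average over a probability measure $\mu$ on the inverse
temperature $\beta\in(0,\infty)$, and we assume
$\av{\beta^p+\beta^{-\gamma}}<\infty$ for some $p>0$ and $0<\gamma<1$. A single
value of $\beta$ gives the Golec-Biernat--W\"usthoff (GBW) model \cite{GBW}.
With $\kappa=1+\delta n>0$, the gamma weight gives the MPM model,
\begin{equation}\label{gamma}
\mu(d\beta)=\frac{Q_s^{2\kappa}}{\Gamma(\kappa)}\,
\beta^{\kappa-1}e^{-Q_s^2\beta}d\beta,\qquad
P^{MPM}=\frac{\kappa}{\pi Q_s^2}
\Big(1+\frac{k_T^2}{Q_s^2}\Big)^{-1-\kappa}.
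\end{equation}
As in the fits of Ref.~\cite{MM}, $\delta n$ is independent of $k_T$. The
McLerran--Venugopalan (MV) model \cite{MV} also belongs to the class, as shown
in Section~\ref{sec:nuc}. Below, $a$ and $b$ are two independent values of
$\beta$, and brackets average over both.

The central result is the following. \emph{For a superstatistical initial
condition, Eq.~\eqref{BK} has a unique solution, and this solution is
superstatistical for all $t\geq0$. Its weight obeys}
\begin{equation}\label{kin}
\frac{d}{dt}\av f=\av{\mathcal Cf(a,b)}-\Cov(f,\ln\beta),
\end{equation}
\begin{equation}\label{coll}
\mathcal Cf(a,b)=\int_0^b\frac{ds}{s}\big[f(a+s)-f(a)\big]
+\int_0^a\frac{ds}{s}\big[f(a-s)-f(a)\big].
\end{equation}
Here $f$ is any $C^1$ function with $|f|+|\beta f'|\leq C\omega$, where
$\omega(\beta)=\beta^{p'}+\beta^{-\gamma'}$ for some $0<p'<p$ and
$0<\gamma'<\gamma$. The letter $C$ denotes constants.

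In the collision term $\mathcal C$, either member of a pair passes an amount
$s$ of its $\beta$ to the other at the rate $ds/s$. This is the mean field
version of the spin $1/2$ exchange rule of Refs.~\cite{FGK,FFG}. The second
term favors the hotter components. It has the covariance form of selection in
population dynamics \cite{Price}, with the logarithm of the temperature as the
fitness. The proof has three steps.

\paragraph{Action of the kernel on Gaussians.}
The bracket in Eq.~\eqref{BK} is symmetric under $z\leftrightarrow w$, and
$r^2=r\cdot z+r\cdot w$. For a mixture \eqref{mix}, the right-hand side is
therefore $\av{J(a,b)}$, where
\begin{equation}
J(a,b)=\frac1\pi\int d^2z\,\frac{r\cdot w}{z^2w^2}
\big[D_b(z)D_a(w)-D_a(r)\big].
\end{equation}
The average commutes with the integral. Indeed, for $|z|<|r|/2$ the bracket is
bounded by $(z^2/4b)^\gamma+2|z|/|r|$, and elsewhere it is bounded by one and
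the kernel is integrable.

The heat kernel $g_s=D_s/4\pi s$ satisfies $g_s*g_{s'}=g_{s+s'}$,
$\nabla^2g_s=\partial_sg_s$, and
\begin{equation}
\frac{D_b(z)}{z^2}=\pi\int_0^b\frac{ds}{s}\,g_s(z),\qquad
\frac{z}{z^2}D_b(z)=-2\pi\int_0^bds\,\nabla g_s(z).
\end{equation}
Using $r\cdot w=w^2+z\cdot w$, we split $J$ into three absolutely convergent
parts. With $E_1(y)=\int_y^\infty e^{-s}ds/s$, and omitting the argument $r$,
they are
\begin{align}
J_1&=\frac1\pi\int d^2z\,\frac{D_b(z)}{z^2}\big[D_a(w)-D_a\big]
=\int_0^b\frac{ds}{s}\Big[\frac{a}{a+s}D_{a+s}-D_a\Big],\\
J_2&=\frac1\pi\int d^2z\,\frac{z\cdot w}{z^2w^2}D_b(z)D_a(w)
=4\pi\int_0^b\!ds\int_0^a\!ds'\,\nabla^2g_{s+s'}\nonumber\\
&=\int_0^b\frac{ds}{a+s}D_{a+s}-E_1\Big(\frac{r^2}{4b}\Big),\\
J_3&=\frac{D_a}{\pi}\int\frac{d^2z}{z^2}
\Big[D_b(z)-\frac{r\cdot w}{w^2}\Big]
=-D_a\Big[\gamma_E+\ln\frac{r^2}{4b}\Big].
\end{align}
In $J_3$, $\gamma_E$ is Euler's constant, and we used that the average of
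$r\cdot w/w^2$ over the direction of $z$ is $\theta(|r|-|z|)$.

The integrals left in $J_1+J_2$ add up to the first term of Eq.~\eqref{coll}.
For the second term, the substitution $\tau=1/(a-s)-1/a$ gives
$ds/s=d\tau/\tau-ds/(a-s)$, so that
\begin{equation}
\int_\epsilon^a\frac{ds}{s}D_{a-s}
=D_aE_1\Big(\frac{r^2\epsilon}{4a(a-\epsilon)}\Big)
-E_1\Big(\frac{r^2}{4(a-\epsilon)}\Big).
\end{equation}
Subtracting $D_a\ln(a/\epsilon)$ and letting $\epsilon\to0$, we find
\begin{equation}
\int_0^a\frac{ds}{s}\big[D_{a-s}-D_a\big]
=-D_a\Big[\gamma_E+\ln\frac{r^2}{4a}\Big]-E_1\Big(\frac{r^2}{4a}\Big).
\end{equation}
For $f(\beta)=D_\beta(r)$ we have thus shown that
\begin{equation}\label{identity}
J(a,b)=\mathcal Cf(a,b)+f(a)\ln\frac ba
+E_1\Big(\frac{r^2}{4a}\Big)-E_1\Big(\frac{r^2}{4b}\Big).
\end{equation}
The last two terms cancel in the average, and
$\av{f(a)\ln(b/a)}=-\Cov(f,\ln\beta)$. Every solution of Eq.~\eqref{kin}
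therefore gives a solution of Eq.~\eqref{BK}.

\paragraph{Existence of a positive weight.}
Write $\ln_+=\max(\ln,0)$. By symmetry in $a$ and $b$, the right-hand side of
Eq.~\eqref{kin} equals $\av{\mathcal Gf}$, where
\begin{equation}\label{jump}
\mathcal Gf(a,b)=\mathcal Cf(a,b)+\ln_+(a/b)\big[f(b)-f(a)\big].
\end{equation}
All three terms now describe jumps of $a$ with nonnegative rates.

Define $\mathcal G_N$ by keeping only pairs with $|\ln(a/b)|\leq N$ and
transfers $s>\min(a,b)/N$. Its total rate is at most $2N+2\ln N\leq4N$. For
$N\geq4$ and $\Delta t=N^{-2}$, the recursion
\begin{equation}\label{euler}
\av f_{t+\Delta t}=\av f_t+\Delta t\,\av{\mathcal G_Nf}_t
\end{equation}
then maps probability measures to probability measures. We need moment bounds
that do not depend on $N$.

For $f=\beta^p$ only the jump $a\to a+s$ contributes positively. Its
contribution is at most $b^p/p$ if $p\leq1$, and at most $p(a+b)^p$ if $p>1$.

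For $f=\beta^{-\gamma}$ take a retained pair with $a\geq b$ and consider
$\mathcal G_Nf(a,b)+\mathcal G_Nf(b,a)$. The downward transfers contribute at
most $[\psi(1)-\psi(1-\gamma)](a^{-\gamma}+b^{-\gamma})$, where $\psi$ is the
digamma function. The jump $a\to b$ contributes at most $b^{-\gamma}\ln(a/b)$.
This logarithm is cancelled by the jumps $b\to b+s$ with $b<s<a$, all of which
are retained:
\begin{equation}
\int_b^a\frac{ds}{s}\big[(b+s)^{-\gamma}-b^{-\gamma}\big]
\leq b^{-\gamma}\Big[\frac1\gamma-\ln\frac ab\Big].
\end{equation}
The remaining upward jumps contribute negatively. Each step \eqref{euler}
thus multiplies either moment by at most $1+C\Delta t$, and
\begin{equation}\label{mom}
\av{\beta^p+\beta^{-\gamma}}_t\leq e^{Ct}\av{\beta^p+\beta^{-\gamma}}_0
\end{equation}
uniformly in $N$.

For the test functions specified above, with $\ell=1+|\ln(a/b)|$,
\begin{equation}\label{bounds}
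|\mathcal Gf|\leq C\ell\,[\omega(a)+\omega(b)],\qquad
|\mathcal Gf-\mathcal G_Nf|\leq\frac{C\ell^2}{N}[\omega(a)+\omega(b)].
\end{equation}
To see this, note that $|f(a\pm s)-f(a)|\leq C\omega(a)s/a$ for $s<a/2$.
Larger downward transfers contribute at most $C\omega(a)$, because
$\gamma'<1$. The other jumps have total rate at most $C\ell$ and change $f$ by
at most $C[\omega(a)+\omega(b)]$. This gives the first bound. The second
follows because discarded transfers have $s\leq a/N$ and discarded pairs have
$\ell>N$.

We interpolate the measures linearly in $t$. They are tight on $(0,\infty)$ by
Eq.~\eqref{mom}, and each $\av f_t$ is locally Lipschitz in $t$, uniformly in
$N$, by Eq.~\eqref{bounds}. A subsequence therefore converges weakly, for all
$t$, to a continuous family $\mu_t$ of probability measures obeying
Eq.~\eqref{mom}. The functions $f$ and $\mathcal Gf$ are continuous, and they
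are uniformly integrable since $p'<p$ and $\gamma'<\gamma$. Summing
Eq.~\eqref{euler} and taking the limit gives
$\av f_t=\av f_0+\int_0^t\av{\mathcal Gf}_{t'}dt'$. The integrand is
continuous, which proves Eq.~\eqref{kin}. The corresponding $D$ satisfies
$0\leq1-D\leq\av{\beta^{-\gamma}}(r^2/4)^\gamma$, so it is a solution in the
sense defined above.

\paragraph{Uniqueness.}
Let $\delta D$ and $\Sigma$ be the difference and the mean of two solutions
with the same initial condition. Then $\delta D$ obeys Eq.~\eqref{BK} with the
bracket replaced by
$\delta D(z)\Sigma(w)+\Sigma(z)\delta D(w)-\delta D(r)$. The power
$W=|r|^{2\epsilon}$, $0<\epsilon<1$, is an eigenfunction of the linear kernel:
\begin{equation}\label{chi}
\frac1{2\pi}\int d^2z\,\frac{r^2}{z^2w^2}\big[W(z)+W(w)-W(r)\big]
=\chi(\epsilon)W(r),
\end{equation}
with $\chi(\epsilon)=2\psi(1)-\psi(\epsilon)-\psi(1-\epsilon)$.

For small $\epsilon$, the function $e^{-(\chi+1)t}|\delta D|/W$ vanishes at
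$t=0$ and as $|r|\to0$ or $\infty$, uniformly for $t\leq t_1$. If it is not
identically zero, it has a positive maximum at some $t>0$. Exchanging the two
solutions if necessary, we have $\delta D=mW>0$ at that point, and maximality
gives $\partial_t\delta D\geq(\chi+1)\delta D$. At the same $t$, however,
$|\delta D|\leq mW$ and $|\Sigma|\leq1$ everywhere, so Eq.~\eqref{chi} gives
$\partial_t\delta D\leq\chi\,\delta D$. This contradiction completes the proof.

\medskip
In particular, $P$ is positive and decreasing in $k_T$ at every rapidity. So
is the transform
$\int_0^\infty J_0(k_Tr)(1-D)\,dr/r=\frac12\av{E_1(\beta k_T^2)}$. The Fourier
positivity requirements of Ref.~\cite{GP} thus hold throughout the evolution.
In the next section we use the positivity of the weight to control the
entropy.

\section{Rapidity dependence of the partonic entropy}
\label{sec:ent}

In a fixed unit of momentum, the Tsallis and Boltzmann--Gibbs entropies are
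\begin{equation}
S_q=\frac{1-\int d^2k_T\,P^q}{q-1},\qquad S_1=-\int d^2k_T\,P\ln P .
\end{equation}
They obey a second law. \emph{Along every superstatistical solution and for
every $q>0$, one has $S_q(t_2)>S_q(t_1)$ whenever $t_2>t_1$ and both entropies
are finite.} For the GBW, MPM and MV initial conditions, Eq.~\eqref{mom} holds
for every $p$. Then $P$ stays bounded and all $S_q$ with $q\geq1$ are finite.

To prove the statement, consider the probability that $k_T^2$ exceeds $u$,
which is $F(t,u)=\av{e^{-\beta u}}$. Take $f=e^{-\beta u}$ and use
$\int_0^y(1-e^{-s})ds/s=E_1(y)+\ln y+\gamma_E$. This gives
\begin{equation}
\mathcal Cf(a,b)+f(a)\ln\frac ba=e^{-au}\big[h(au)+E_1(au)-E_1(bu)\big],
\qquad h(y)=2\int_0^y\frac{\cosh s-1}{s}\,ds .
\end{equation}
Averaging over $a$ and $b$, we obtain
\begin{equation}\label{dF}
\partial_tF=\av{e^{-\beta u}h(\beta u)}
+\Cov\big(e^{-\beta u},E_1(\beta u)\big)>0\qquad(u>0).
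\end{equation}
The first term is positive. The second is nonnegative, because it is the
covariance of two decreasing functions of $\beta$. Probability therefore flows
outward through every circle in the $k_T$ plane.

The rest is the classical majorization argument \cite{MOA}. Write
$(y)_+=\max(y,0)$. Since $P$ decreases with $k_T$, for every $c>0$
\begin{equation}
M_t(c)\equiv\int d^2k_T\,(P-c)_+=\max_{u\geq0}\big[1-F(t,u)-\pi cu\big].
\end{equation}
By Eq.~\eqref{dF}, $M_{t_2}(c)\leq M_{t_1}(c)$, with strict inequality when
$c<P(t_2,0)$. We now use the elementary representations
\begin{align}
P^q&=q(q-1)\int_0^\infty dc\,c^{q-2}(P-c)_+ &&(q>1),\nonumber\\
P^q&=q(1-q)\int_0^\infty dc\,c^{q-2}\big[P-(P-c)_+\big] &&(q<1),\\
P\ln P-P&=\int_0^\infty\frac{dc}{c}\big[(P-c)_+-P\,\theta(1-c)\big].\nonumber
\end{align}
Integrating over $k_T$, we find in all three cases
\begin{equation}\label{second}
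S_q(t_2)-S_q(t_1)=q\int_0^\infty dc\,c^{q-2}
\big[M_{t_1}(c)-M_{t_2}(c)\big]>0,
\end{equation}
as claimed.

Positivity of $P$ and $D$ alone would not ensure the outward flow. If
$\av{\beta^2}<\infty$, the expression in Eq.~\eqref{dF} behaves at small $u$ as
\begin{equation}\label{smallu}
\partial_tF=u\,\Cov(\beta,\ln\beta)+o(u).
\end{equation}
The same expression gives the BK rate of change for a finite sum of Gaussians
with signed weights. Take weights proportional to $1$, $-\epsilon$ and
$\epsilon^{4/3}$ at $\beta=1,2,3$, with $\epsilon$ small. Then $P$ is positive
and decreasing, and $D>0$ because
$\epsilon D_2=D_1^{1/4}(\epsilon^{4/3}D_3)^{3/4}$. Nevertheless
$\Cov(\beta,\ln\beta)=-\epsilon\ln2+O(\epsilon^{4/3})$, so the flow is inward
at small $k_T$.

The kinetic equation also fixes the speed of the evolution. Let
$\overline{\ln k_T^2}$ and $V$ be the mean and the variance of $\ln k_T^2$
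under $P$. \emph{At every rapidity,}
\begin{equation}\label{einstein}
\frac{d}{dY}\overline{\ln k_T^2}=\frac{\ab}{2}\,V\geq\frac{\pi^2}{12}\ab ,
\end{equation}
\emph{and the lower bound is attained only by a Gaussian.}

To derive this, take $f=\ln\beta$ in Eq.~\eqref{kin} and put
$\sigma^2=\Var(\ln\beta)$. The first term of Eq.~\eqref{coll} is $I(b/a)$,
where $I(y)=\int_0^y\ln(1+s)ds/s$. Differentiation and $I(1)=\pi^2/12$ show
that $I(y)+I(1/y)=\pi^2/6+\frac12\ln^2y$. Hence
$\av{I(b/a)}=\pi^2/12+\sigma^2/2$. The second term of Eq.~\eqref{coll} is
$-\pi^2/6$, and selection contributes $-\sigma^2$. Therefore
\begin{equation}\label{lnbeta}
\frac{d}{dt}\av{\ln\beta}=-\frac{\pi^2}{12}-\frac{\sigma^2}{2}.
\end{equation}
In Eq.~\eqref{mix}, $\beta k_T^2$ is a unit exponential variable independent
of $\beta$. It follows that $\overline{\ln k_T^2}=-\av{\ln\beta}-\gamma_E$ and
$V=\pi^2/6+\sigma^2$, which proves Eq.~\eqref{einstein}. Concavity of the
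entropy gives $S_1\geq\av{\ln(\pi e/\beta)}$, so $S_1$ is also bounded below
by a constant plus $\pi^2\ab Y/12$.

Equation~\eqref{einstein} is an exact counterpart of the generalized Einstein
relation postulated in Refs.~\cite{MRM,MM}. At a rapidity where the
distribution has the MPM form, it reads
\begin{equation}\label{eos}
\frac{d}{dY}\overline{\ln k_T^2}
=\frac{\ab}{2}\Big[\frac{\pi^2}{6}+\psi'(1+\delta n)\Big].
\end{equation}
The growth rate of the typical momentum and the power index are therefore not
independent. We next examine how the index itself evolves.

\section{The entropic index at small $x$}
\label{sec:q}

The value $q=3/2$ has a dynamical characterization. \emph{Among weights with
all positive moments finite, the collision term vanishes if and only if $\mu$
is exponential. This is the MPM distribution with $\delta n=0$, or $q=3/2$.}

For $\mu=Q_s^2e^{-Q_s^2\beta}d\beta$, the average of the first term in
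Eq.~\eqref{coll} is
\begin{equation}
Q_s^2\int_0^\infty da\int_0^\infty\frac{ds}{s}\,e^{-Q_s^2(a+s)}
\big[f(a+s)-f(a)\big].
\end{equation}
The shift $a\to a+s$ shows that the average of the second term is its
negative. This is the detailed balance known for the heat conduction model
\cite{FFG}. Conversely, with $m_l=\av{\beta^l}$,
\begin{equation}
\av{\mathcal C\beta^l}=\sum_{j=1}^{l-1}\frac1j
\Big[\binom lj m_jm_{l-j}-m_l\Big].
\end{equation}
If this vanishes for all $l\geq2$, induction gives $m_l=l!\,m_1^l$. These
moments determine the exponential law.

The selection term acts simply on the whole family \eqref{gamma}, since
$\partial_\kappa\av f=\Cov(f,\ln\beta)$ at fixed $Q_s$. It lowers $\delta n$
at unit rate in $t$. At $\delta n=0$ it is the only term left. Taking
$f=\beta e^{-\beta k_T^2}/\pi$, we conclude that \emph{a distribution which has
the MPM form with $q=3/2$ at $Y_0$ satisfies, for every $k_T$,}
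\begin{equation}\label{cross}
\frac{\partial P}{\partial Y}\Big|_{Y_0}
=-\ab\,\frac{\partial P^{MPM}}{\partial\,\delta n}\Big|_{\delta n=0}.
\end{equation}
At this point the BK evolution is exactly tangent to the Tsallis family, with
\begin{equation}
\frac{d\,\delta n}{dY}=-\ab,\qquad\frac{dq}{dY}=\frac{\ab}{4},\qquad
\frac{dQ_s}{dY}=0 .
\end{equation}
Negative values of $\delta n$ are thus a prediction of nonlinear evolution.
The sign agrees with Table~1 of Ref.~\cite{MM}, where $\delta n$ goes from
$0.024$ at $Y=9$ to $-0.006$ at $Y=10$. That slope is much smaller than a
typical $\ab$. The table describes a collinear distribution, which does not
obey Eq.~\eqref{BK}, so the rates need not agree.

One may ask whether the index settles at some other value. It does not.
\emph{For any superstatistical solution, any $\kappa>0$ and any choice of scale
$Q(t)$, the function $F(t,Q^2(t)u)$ cannot converge pointwise to
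$F_*(u)=(1+u)^{-\kappa}$ as $t\to\infty$.}

The idea is that near a Tsallis shape two level lines of $F$ must separate at
a finite rate. Let $R=-u\partial_uF=\av{\beta ue^{-\beta u}}$. A line of
constant $F$ moves with velocity $v=d\ln u/dt=\partial_tF/R$. Through
Eq.~\eqref{dF}, $v$ depends only on the law of $\beta u$. A star will denote
quantities evaluated on the weight \eqref{gamma} with $Q_s=1$.

Equation~\eqref{smallu} gives $v_*(0^+)=\psi(\kappa+1)-\psi(\kappa)=1/\kappa$.
Next we integrate $\partial_tF=\av{\mathcal Ge^{-\beta u}}$ over $du/u$. For a
jump $a\to a'$ one has $\int_0^\infty(e^{-a'u}-e^{-au})du/u=\ln(a/a')$, and
each type of jump contributes a finite amount of definite sign. The result is
$-\av{\mathcal G\ln\beta}=V/2$, by Eq.~\eqref{lnbeta}. Thus
\begin{equation}
\int_0^\infty\frac{du}{u}R_*v_*
=\frac12\Big[\frac{\pi^2}{6}+\psi'(\kappa)\Big]
>\frac12\Big(1+\frac1{\kappa^2}\Big)\geq\frac1\kappa .
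\end{equation}
Since $\int R_*du/u=1$, there is a $u_2$ with $v_*(u_2)>v_*(0^+)$. The ratio
$\rho_*=(1-F_*)/R_*$ exceeds one for $u>0$, because $1-e^{-y}>ye^{-y}$, and it
tends to one as $u\to0$. We can therefore choose a small $u_1<u_2$ such that
\begin{equation}\label{order}
v_*(u_1)<v_*(u_2),\qquad\rho_*(u_1)<\rho_*(u_2).
\end{equation}

Suppose now that the convergence holds. The level lines defined by
$F(t,U_i(t))=F_*(u_i)$ then satisfy $U_i/Q^2\to u_i$. By the continuity theorem
for Laplace transforms, the law of $\beta Q^2$ converges weakly to the gamma
weight. We rewrite Eq.~\eqref{dF} as
\begin{equation}
\partial_tF=\av{B(\beta u)}+(1-F)\,\Phi,\qquad
\Phi=\av{E_1(\beta u)}=\int_u^\infty\frac{du'}{u'}F(u'),
\end{equation}
where $B(y)=e^{-y}h(y)-(1-e^{-y})E_1(y)$ is bounded and continuous. On the two
level lines, $\av B$ and $R$ converge to their starred values. Fatou's lemma
gives $\Phi(U_2)=\Phi_*(u_2)+\eta(t)+o(1)$ with $\eta\geq0$. The same $\eta$
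appears at $U_1$, since $\Phi(U_1)-\Phi(U_2)$ converges to
$\Phi_*(u_1)-\Phi_*(u_2)$. Consequently
\begin{equation}
\frac{d}{dt}\ln\frac{U_2}{U_1}=v_*(u_2)-v_*(u_1)
+\eta(t)\big[\rho_*(u_2)-\rho_*(u_1)+o(1)\big]+o(1).
\end{equation}
By Eq.~\eqref{order}, this exceeds a positive constant at large $t$. That
contradicts $U_2/U_1\to u_2/u_1$ and proves the statement. The same argument
excludes a Gaussian limit, for which $v_*(0^+)=0$ and $V_*/2=\pi^2/12$.

For initial conditions with $1-D$ vanishing faster than $r^{2\gamma_c}$, this
conclusion is expected from the traveling wave analysis \cite{MT,MP}, which
finds a logarithmic factor in the tail. Here $\gamma_c\simeq0.6275$ minimizes
$\chi(\gamma)/\gamma$. The proof above does not rely on that analysis, and it
also covers flatter initial conditions. If we take from Refs.~\cite{MT,MP} the
asymptotic speed $d\ln Q_s^2/dt=\chi(\gamma_c)/\gamma_c\simeq4.88$,
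Eq.~\eqref{einstein} fixes the width of a superstatistical scaling profile
moving at that speed:
\begin{equation}
V=\frac{2\chi(\gamma_c)}{\gamma_c}\simeq9.77 .
\end{equation}
This is about three times the value $\pi^2/3$ of the $q=3/2$ distribution. In
the next section we extend the analysis to nuclei.

\section{Nuclear effects}
\label{sec:nuc}

A nucleus can be treated by evolving a nuclear initial condition, or by
building it from evolved nucleons. The results above apply to both procedures.

The usual initial condition is the MV form
$D=\exp[-\frac14Q_0^2r^2\ln(e+1/|r|\Lambda)]$. With $y=e^2\Lambda^2r^2$, the
quantity $-\ln D$ is a positive multiple of
\begin{equation}
y+y\ln(1+y^{-1/2})
=y+\int_0^\infty ds\,\frac{\arctan\sqrt s}{\pi s}\,\frac{y}{1+sy}.
\end{equation}
The derivative of this expression is completely monotone, meaning that it is
positive and its successive derivatives alternate in sign. Then $D$ is
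completely monotone in $r^2$, and by Bernstein's theorem it is the Laplace
transform of a probability measure \cite{SSV}. Since $D\to0$ at large $r$, this
is the representation \eqref{mix}. The moments
$\av{\beta^p}\propto\int dr\,r^{2p-1}D$ and
$\av{\beta^{-\gamma}}\propto\int dr\,r^{-2\gamma-1}(1-D)$ are finite for all
$p>0$ and $0<\gamma<1$. The MV model is therefore superstatistical.

In the Glauber--Mueller construction used in Ref.~\cite{MM}, the nuclear
$S$-matrix at fixed impact parameter is
\begin{equation}
D_A=e^{-\nu(1-D)}=e^{-\nu}\sum_{j\geq0}\frac{\nu^j}{j!}D^j,
\end{equation}
where $\nu$ is proportional to the nuclear thickness and independent of $Y$.
The term $j=0$ describes no scattering. We remove it and divide by
$1-e^{-\nu}$. \emph{If $D$ is a superstatistical BK solution, the resulting
nuclear distribution is a positive mixture of Gaussians and obeys the second
law \eqref{second}.}

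Indeed, $D^j$ describes the sum of $j$ independent momenta $k_1,\dots,k_j$,
and it is a Gaussian mixture with $1/\beta=\sum_i1/\beta_i$. Fix $k_1$ and
consider the probability that the sum lies in the disc $k_T^2\leq u$. The
Gaussian measure of a disc decreases as its center moves away from the origin
\cite{And}, so this probability is a nonincreasing function of $|k_1|$. By
Eq.~\eqref{dF}, its average cannot increase when the law of $k_1$ is evolved
from $t_1$ to $t_2$. Evolving the momenta one at a time shows that the nuclear
$F$ increases with $t$, and the term $j=1$ makes the increase strict. The
derivation of Eq.~\eqref{second} then applies unchanged.

\section{Summary and conclusions}

We have shown that BK evolution preserves the superstatistical form of the
gluon distribution and is equivalent to the kinetic equation \eqref{kin} for
its inverse temperature. For the GBW, MV and MPM initial conditions, this
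implies Fourier positivity at all rapidities, strict growth of every finite
Tsallis entropy, and the exact relation \eqref{einstein} between the drift and
the variance of $\ln k_T^2$. The index $q=3/2$ found in earlier fits is the
equilibrium of the collision term. Selection of hotter components drives the
distribution through it, and no fixed index is reached at high energy. The
Tsallis form can therefore serve only as an approximation, whereas the
temperature fluctuations behind it are exact.

These statements concern the leading order equation for a homogeneous target,
and we have made no fit to data. A coupling that depends only on $Y$ is covered
by setting $t=\int\ab\,dY$. Whether the structure survives a coupling that runs
with the dipole size, next-to-leading order corrections or finite $N_c$ remains
open.

\begin{thebibliography}{99}
\bibitem{MPM} Moriggi, L.S.; Peccini, G.M.; Machado, M.V.T.
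\emph{Phys. Rev. D} \textbf{2020}, \emph{102}, 034016.
\bibitem{MRM} Moriggi, L.S.; Ramos, G.S.; Machado, M.V.T.
\emph{Phys. Rev. D} \textbf{2024}, \emph{110}, 034005; arXiv:2405.01712.
\bibitem{Tsallis} Tsallis, C. \emph{J. Stat. Phys.} \textbf{1988},
\emph{52}, 479.
\bibitem{WW} Wilk, G.; W{\l}odarczyk, Z. \emph{Phys. Rev. Lett.}
\textbf{2000}, \emph{84}, 2770.
\bibitem{BC} Beck, C.; Cohen, E.G.D. \emph{Physica A} \textbf{2003},
\emph{322}, 267.
\bibitem{MM} Moriggi, L.; Machado, M. Nonextensive aspects of gluon
distribution and the implications to QCD phenomenology. arXiv:2501.05235.
\bibitem{B} Balitsky, I. \emph{Nucl. Phys. B} \textbf{1996}, \emph{463}, 99.
\bibitem{K} Kovchegov, Y.V. \emph{Phys. Rev. D} \textbf{1999}, \emph{60},
034008.
\bibitem{Kutak} Kutak, K. The Balitsky-Kovchegov equation for dipole gluon
density in the momentum space. arXiv:2602.00864.
\bibitem{MT} Mueller, A.H.; Triantafyllopoulos, D.N. \emph{Nucl. Phys. B}
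\textbf{2002}, \emph{640}, 331.
\bibitem{MP} Munier, S.; Peschanski, R. \emph{Phys. Rev. Lett.}
\textbf{2003}, \emph{91}, 232001; \emph{Phys. Rev. D} \textbf{2004},
\emph{69}, 034008.
\bibitem{GP} Giraud, B.G.; Peschanski, R. Fourier-positivity constraints on
QCD dipole models. arXiv:1604.01932.
\bibitem{DIST} Duclou\'e, B.; Iancu, E.; Soyez, G.; Triantafyllopoulos, D.N.
HERA data and collinearly-improved BK dynamics. arXiv:1912.09196.
\bibitem{Dai} Dai, S.-W.; et al. Physics-informed global extraction of the
universal small-$x$ dipole amplitude. arXiv:2603.08008.
\bibitem{Pry} Prygarin, A.; Madjuogang Sandeu, C.C.; Shekh Yusuf, K. Forward
BFKL evolution at fixed coupling as a random walk, and the loss of its
probability law at fixed next-to-leading order. arXiv:2609.18269.
\bibitem{Pes} Peschanski, R. \emph{Phys. Rev. D} \textbf{2013}, \emph{87},
034042.
\bibitem{MMpom} Moriggi, L.S.; Machado, M.V.T. Precise determination of
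pomeron intercept via scaling entropy analysis. arXiv:2412.16348.
\bibitem{Wang} Wang, L. Emergent local phase-space scaling in small-$x$ gluon
evolution. arXiv:2606.31754.
\bibitem{ADKLS} Armesto, N.; Dom\'inguez, F.; Kovner, A.; Lublinsky, M.;
Skokov, V. \emph{JHEP} \textbf{2019}, \emph{05}, 025.
\bibitem{FGK} Frassek, R.; Giardin\`a, C.; Kurchan, J. \emph{J. Stat. Phys.}
\textbf{2020}, \emph{180}, 135.
\bibitem{FFG} Franceschini, C.; Frassek, R.; Giardin\`a, C. Integrable heat
conduction model. arXiv:2210.13627.
\bibitem{GBW} Golec-Biernat, K.; W\"usthoff, M. \emph{Phys. Rev. D}
\textbf{1998}, \emph{59}, 014017.
\bibitem{MV} McLerran, L.; Venugopalan, R. \emph{Phys. Rev. D}
\textbf{1994}, \emph{49}, 2233.
\bibitem{Price} Price, G.R. \emph{Nature} \textbf{1970}, \emph{227}, 520.
\bibitem{MOA} Marshall, A.W.; Olkin, I.; Arnold, B.C. \emph{Inequalities:
Theory of Majorization and Its Applications}, 2nd ed.; Springer, 2011.
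\bibitem{SSV} Schilling, R.L.; Song, R.; Vondra\v{c}ek, Z. \emph{Bernstein
Functions}, 2nd ed.; De Gruyter, 2012; Chapters 1 and 3.
\bibitem{And} Anderson, T.W. \emph{Proc. Amer. Math. Soc.} \textbf{1955},
\emph{6}, 170.
\end{thebibliography}

\end{document}
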